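\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dD}{\mathbb{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Local statistics of random reversible Markov chains]
{Local spectral statistics of\\ large random reversible Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{random matrices, reversible Markov chains, spectral gap,
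  Tracy--Widom law, universality, normalized Laplacian}

\begin{abstract}
  We study the reversible Markov kernel obtained by normalizing i.i.d.\
  weights of finite variance on the edges of the complete graph. We prove that
  its second eigenvalue has Tracy--Widom fluctuations if and only if the tail
  of the weights is $o(s^{-4})$. This answers a question of Bordenave, Caputo
  and Chafa\"{\i}. Under the same condition, on the scale of the semi--circle
  law, the normalization moves no non--trivial eigenvalue by more than
  $n^{-1+o(1)}$. We also describe the edge for the critical tail $cs^{-4}$,
  and we prove that the bulk statistics at any fixed energy are those of the
  GOE as soon as the weights have a moment of order greater than two.
\end{abstract}

\maketitle

\section{Introduction}

The local eigenvalue statistics of real Wigner matrices agree with those of
the Gaussian Orthogonal Ensemble (GOE) under very weak assumptions. At the
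edge, Lee and Yin \cite{LY} found the necessary and sufficient condition on
the tail of the entries. In the bulk, Aggarwal \cite{Agg} showed that a moment
of order $2+\varepsilon$ is enough. In this paper we reach the same two
thresholds for the transition matrix of a random walk among random
conductances, whose entries are neither independent nor centered.

Let $(U_{i,j})_{1\leq i\leq j}$ be i.i.d.\ with law $\mathcal{L}$ on
$[0,\infty)$. Throughout, $\mathcal{L}$ has mean $1$ and variance
$\sigma^2\in(0,\infty)$. Put $U_{j,i}=U_{i,j}$ and
$U=(U_{i,j})_{1\leq i,j\leq n}$, and define the Markov kernel
$$
K_{i,j}=\frac{U_{i,j}}{\rho_i},\qquad \rho_i=\sum_{j=1}^nU_{i,j},
\qquad 1\leq i,j\leq n.
$$
By \cite[Lemma 2.3]{BCC}, almost surely,
\begin{equation}\label{eq:lln}
  \max_{i\leq n}|\rho_i/n-1|\to0,
\end{equation}
so $K$ is well defined for large $n$. It is reversible, and its eigenvalues
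$1=\lambda_1(K)\geq\cdots\geq\lambda_n(K)$ are real. We rescale them by
setting
$$
\zeta_k=\frac{\sqrt n}{\sigma}\,\lambda_k(K).
$$

This is the complete graph model of Bordenave, Caputo and Chafa\"{\i}
\cite{BCC}. They proved that the empirical distribution of the $\zeta_k$ tends
to the semi--circle law, with density
$\varrho(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$, and that $\zeta_2\to2$ and
$\zeta_n\to-2$ almost surely if $\mathcal{L}$ has a finite fourth moment. They
asked for the fluctuations of $\zeta_2$ and $\zeta_n$, and their simulations
pointed to a Tracy--Widom law on the scale $n^{-2/3}$.

Later work on $K$ and related kernels treats the limiting spectral distribution
for heavy--tailed weights \cite{BCC2}, the semi--circle law and the first order
of the extreme eigenvalues in sparse models \cite{Chi,CCZ}, and the
fluctuations of spiked eigenvalues \cite{FFLYY}. Local statistics are known
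for two neighboring models. For the adjacency matrix of Erd\H{o}s--R\'enyi
graphs, see \cite{EKYY2}. For the unnormalized Laplacian $\diag(\rho)-U$ with
light--tailed weights, the bulk statistics are those of the GOE \cite{HL},
while the edge fluctuations are Gumbel \cite{CLO}. To our knowledge, the local
statistics of $K$ have not been determined before, even for Bernoulli weights,
where $1-K$ is conjugate to the normalized Laplacian of an Erd\H{o}s--R\'enyi
graph with loops. The difficulty is that $\rho_i/n-1$ is of order $n^{-1/2}$,
far above the eigenvalue spacing, and is a function of the matrix that it
perturbs.

\subsection*{Bulk behavior}

We denote by $\mathrm{Sine}_1$ the point process of unit intensity which is
the local limit of the GOE spectrum in the bulk.

\begin{theorem}[Bulk universality]\label{th:bulk}
  If $\mathcal{L}$ has a finite moment of order $2+\varepsilon$ for some
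  $\varepsilon>0$, then for every $E\in(-2,2)$ the point process
  $\sum_{k}\delta_{n\varrho(E)(\zeta_k-E)}$ converges in distribution to
  $\mathrm{Sine}_1$, for the vague topology.
\end{theorem}

Theorem \ref{th:bulk} is proved in Section \ref{se:bulk}. We establish a weak
local law which accommodates the row sums, the large weights and the non--zero
mean, and then apply the theorem of Landon, Sosoe and Yau \cite{LSY} on Dyson
Brownian motion.

\subsection*{Edge behavior}

Let $W$ be a GOE matrix with $\dE W_{i,j}^2=(1+\delta_{i,j})/n$, and let
$(\chi_k)_{k\geq1}$ be the limit in distribution of
$(n^{2/3}(\lambda_k(W)-2))_{k\geq1}$. Thus $\chi_1$ has the Tracy--Widom law.
Our main result is the following.

\begin{theorem}[Edge universality]\label{th:edge}
  The following statements are equivalent:
  \begin{enumerate}
  \item[(a)] $s^4\,\dP(U_{1,2}>s)\to0$ as $s\to\infty$;
  \item[(b)] $n^{2/3}(\zeta_2-2)\to\chi_1$ in distribution;
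  \item[(c)] $\zeta_2\to2$ in probability.
  \end{enumerate}
  If they hold, then for every fixed $k$, each of the vectors
  $$
  n^{2/3}(\zeta_2-2,\dots,\zeta_{k+1}-2)
  \quad\text{and}\quad
  n^{2/3}(-\zeta_n-2,\dots,-\zeta_{n-k+1}-2)
  $$
  converges in distribution to $(\chi_1,\dots,\chi_k)$.
\end{theorem}

Condition (a) is weaker than a finite fourth moment. Under it, the spectral gap
$1-\lambda_2(K)$ equals $1-2\sigma n^{-1/2}$ up to Tracy--Widom fluctuations of
order $n^{-7/6}$. The proof gives control of the entire spectrum.

\begin{theorem}[Comparison and rigidity]\label{th:comp}
  Assume (a). For every $\varepsilon>0$, with probability tending to one,
  $$
  \max_{2\leq k\leq n}
  \Big|\sqrt n\,\lambda_k(K)-\frac{\lambda_k(U)}{\sqrt n}\Big|
  \leq n^{-1+\varepsilon}
  \quad\text{and}\quad
  \sup_{x\in\dR}\Big|\#\{k:\zeta_k>x\}-n\int_x^\infty\!\varrho\,\Big|
  \leq n^{\varepsilon}.
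  $$
\end{theorem}

For the critical tail, finitely many eigenvalues leave the edge, and the others
keep their GOE fluctuations. Let $L_n(t)$ be the number of pairs $i<j\leq n$
such that $U_{i,j}>t\sigma\sqrt n$.

\begin{theorem}[Critical tail]\label{th:crit}
  Assume that $s^4\,\dP(U_{1,2}>s)\to c\in(0,\infty)$, so that $L_n(t)$ is
  asymptotically Poisson with mean $c/(2\sigma^4t^4)$. For every $t>1$, with
  probability tending to one,
  $$
  \#\{k\geq2:\zeta_k>t+1/t\}=L_n(t).
  $$
  For every fixed $k$, the vector
  $(n^{2/3}(\zeta_{L_n(1)+1+j}-2))_{1\leq j\leq k}$ converges in distribution
  to $(\chi_1,\dots,\chi_k)$ and is asymptotically independent of $L_n(1)$.
  Moreover, for every $x\in\dR$,
  $$
  \lim_{n\to\infty}\dP\big(n^{2/3}(\zeta_2-2)\leq x\big)
  =\exp\Big(-\frac{c}{2\sigma^4}\Big)\,\dP(\chi_1\leq x).
  $$
\end{theorem}

For centered Wigner matrices with this tail, the outliers were found by Diaconu
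\cite{Dia}; see also Han \cite{Han}.

Theorems \ref{th:edge}, \ref{th:comp} and \ref{th:crit} are proved in Section
\ref{se:edge}, by comparison with a truncated Wigner matrix $H$ to which
\cite{LY} applies. The main new ingredient is Lemma \ref{le:rel}. It states
that the diagonal matrix of the row sum fluctuations is small, as a quadratic
form, relative to $|H-z|$, for $\im z$ down to almost $1/n$. The reason is that
changing the signs in the $i$th row and column of $H$ preserves the spectrum
and essentially reverses the $i$th row sum. The law of $H$ is not invariant
under this operation, but the first two moments of its entries are.

\medskip

We close the introduction with two complements and an open question.

\medskip

\noindent\textbf{Almost sure convergence.} The fourth moment in
\cite[Theorem 1.2]{BCC} is necessary. If it is infinite, the Borel--Cantelli
lemma gives $\limsup_n n^{-1/2}\max_{i<n}U_{i,n}=\infty$, and
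\eqref{eq:lower} below gives $\limsup_n\zeta_2=\infty$ almost surely.

\medskip

\noindent\textbf{Heavier tails.} Suppose that the tail of $\mathcal{L}$ is
regularly varying with index $-\alpha$, where $2<\alpha<4$. By \cite{ABP},
$\lambda_1(U-\dE U)$ and $\max_{i<j\leq n}U_{i,j}$ have the same Fr\'echet
limit under the same scaling. So does $n\lambda_2(K)$. Indeed, it is at most
$(1+o(1))\lambda_1(U-\dE U)$ by Lemma \ref{le:pencil} and interlacing, and
\eqref{eq:lower} is a matching lower bound.

\medskip

\noindent\textbf{Finite variance in the bulk.} We do not know whether Theorem
\ref{th:bulk} holds with $\varepsilon=0$. Our proof needs a truncation at a
power of $n$ below $\sqrt n$.

\section{Proofs for the bulk}\label{se:bulk}

We first fix notation and a truncation, both used again in Section
\ref{se:edge}. We then prove Theorem \ref{th:bulk}.

An event holds \emph{with high probability} (w.h.p.) if its probability tends
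to one. It holds \emph{with overwhelming probability} (w.o.p.) if the
probability of its complement decays faster than any power of $n$, uniformly in
the parameters. We write $X\prec Y$ if $|X|\leq n^\varepsilon Y$ w.o.p.\ for
every $\varepsilon>0$. Constants $C,c>0$ may change from line to line, and $n$
is always large.

Scalars are identified with multiples of the identity, and $n_+(X)$ is the
number of positive eigenvalues of $X$. We write $\|\cdot\|$ for the Euclidean
and operator norms, $\|\cdot\|_{\mathrm{HS}}$ for the Hilbert--Schmidt norm,
and $\|X\|_{\max}=\max_{i,j}|X_{i,j}|$. Let $e_1,\dots,e_n$ be the canonical
basis, and put
$$
e=n^{-1/2}(1,\dots,1)^\top,\qquad \Delta(X)=\diag(Xe).
$$
The Stieltjes transform $m(z)=\int(x-z)^{-1}\varrho(x)\,dx$ satisfies
$1+zm+m^2=0$ and $|m|\leq1$, and it extends continuously from the upper half
plane to $\dR$. The resolvent $G(z)=(X-z)^{-1}$ of a real symmetric matrix
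satisfies, for real $v$ and $0<y\leq y'$,
\begin{equation}\label{eq:ward}
  \|G(z)v\|^2=\frac{\im v^\top G(z)v}{\im z},\qquad
  \|G(x+\ii y)\|_{\max}\leq\frac{y'}{y}\,\|G(x+\ii y')\|_{\max}.
\end{equation}
The first relation is the Ward identity. It gives
$\|G^2\|_{\max}\leq\|G\|_{\max}/\im z$, and the second relation follows since
$\partial_zG=G^2$.

\subsection*{Truncation}

Fix $\delta\in(0,10^{-3})$ and put $T=n^{1/2-2\delta}$. Call a pair $\{i,j\}$,
possibly a loop, \emph{heavy} if $U_{i,j}>T$. Let $\cF$ be the
$\sigma$--field generated by the heavy pairs and their weights. Define $U'$ by
replacing each heavy weight by an independent sample of $\mathcal{L}$
conditioned on $[0,T]$. The weights $U'_{i,j}$, $i\leq j$, are i.i.d.\ and
independent of $\cF$. Let $u_n\to1$ be their mean and $\sigma_n^2\to\sigma^2$
their variance, and set
$$
H_{i,j}=\frac{U'_{i,j}-u_n}{\sigma_n\sqrt n},\qquad
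\beta=\frac{\sigma_n}{u_n},\qquad f=\frac{\sqrt n}{\beta}.
$$
Then
\begin{equation}\label{eq:H}
  \dE H_{i,j}=0,\qquad \dE H_{i,j}^2=1/n,\qquad |H_{i,j}|\leq n^{-\delta}.
\end{equation}
Let $H^\circ$ be $H$ with the entries at heavy pairs set to zero. Let
$B_{i,j}=(U_{i,j}-u_n)/(\sigma_n\sqrt n)$ at heavy pairs and $B_{i,j}=0$
elsewhere. The matrix $B$ is $\cF$--measurable, and
\begin{equation}\label{eq:AD}
  A:=\frac{U}{\sigma_n\sqrt n}=H^\circ+B+fee^\top,\qquad
  D:=\frac{\diag(\rho)}{nu_n}=1+\beta\Delta(H^\circ+B).
\end{equation}

\begin{lemma}[Reduction to a symmetric matrix]\label{le:pencil}
  We have $\zeta_k=(\beta/\sigma)\lambda_k(D^{-1}A)$. Almost surely,
  uniformly in $k$ and $x\in\dR$,
  $$
  \lambda_k(D^{-1}A)-x=(1+o(1))\,\lambda_k(A-xD).
  $$
\end{lemma}

\begin{proof}
  The first claim follows from $\sqrt nK=\beta D^{-1}A$. The matrix
  $D^{-1}A-x$ is similar to $D^{-1/2}(A-xD)D^{-1/2}$. By the min--max formula,
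  its $k$th eigenvalue is $\lambda_k(A-xD)$ times a number between the extreme
  eigenvalues of $D^{-1}$. These tend to $1$ by \eqref{eq:lln}.
\end{proof}

\subsection*{A weak local law}

For the rest of this section, $\mathcal{L}$ has a moment of order
$2+\varepsilon$ with $0<\varepsilon\leq1$, and
$$
\delta=\varepsilon/2000,\qquad \tau=\delta/10,\qquad \eta=n^{-1+\tau}.
$$
A pair is heavy with probability $O(T^{-2-\varepsilon})\leq
n^{-1-\varepsilon/4}$. Call \emph{blocks} the connected components of the graph
of heavy pairs on $\{1,\dots,n\}$, and fix an integer $\ell>4/\varepsilon$. The
expected number of trees with $\ell$ edges in this graph is
$O(n^{1-\ell\varepsilon/4})=o(1)$. Also
$\dE\|Be\|^2=\dE(\sum_jB_{1,j})^2\leq C(T^{-\varepsilon}+nT^{-2-2\varepsilon})
=o(1)$. Hence w.h.p.\ there are at most $n^{1-\delta}$ heavy pairs, each block
has at most $\ell$ vertices, and $\|Be\|\leq1$. Since $B$ has nonnegative
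entries, the last bound implies $\|B\|\leq\sqrt n$. We condition on $\cF$ and
assume these properties; all estimates are uniform in the conditioning.

Fix $E\in(-2,2)$ and a compact interval $\mathcal{I}\subset(-2,2)$ with $E$ in
its interior. Put $\theta=\sigma E$ and $E_n=\theta/\beta$, so that $E_n\to E$.
Let $W$ be an independent GOE matrix, and for $s\in[0,1]$ define
$$
M_s=\sqrt{1-s}\,\big(H^\circ-\theta\Delta(H^\circ)\big)+\sqrt s\,W
+B'+fee^\top,\qquad B'=B-\theta\Delta(B).
$$
By \eqref{eq:AD}, $A-E_nD=M_0-E_n$.

We use the large deviation bounds of \cite[Lemma 3.8]{EKYY1}. Let $x,x'$ be
independent vectors of dimension at most $n$. Suppose that their coordinates
are independent and centered, with $p$th absolute moments at most
$C^pn^{-1-(p-2)\delta}$ for $2\leq p\leq\sqrt n$. Then, for a deterministic
vector $v$ and matrix $R$,
\begin{equation}\label{eq:ld}
  \begin{split}
  v^\top x&\prec n^{-\delta}\|v\|_\infty+n^{-1/2}\|v\|,\\
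  |x^\top Rx-\dE\,x^\top Rx|+|x^\top Rx'|
  &\prec n^{-\delta}\|R\|_{\max}+n^{-1}\|R\|_{\mathrm{HS}}.
  \end{split}
\end{equation}
In the next proof, the descent in $\im z$ comes from \cite{BKY} and was used
for heavy tails in \cite{Agg}. The removal of a row from the other row sums is
as in \cite{HL}.

\begin{lemma}[Weak local law]\label{le:weak}
  Let $s\in[0,1]$ and $G(z)=(M_s-z)^{-1}$. Then w.o.p., for all $z$ with
  $\re z\in\mathcal{I}$ and $\eta\leq\im z\leq20$,
  \begin{equation}\label{eq:weak}
    \|G(z)\|_{\max}\leq C,\qquad |n^{-1}\Tr G(z)-m(z)|\leq n^{-\tau/4}.
  \end{equation}
  The same holds if $B'$ and $f$ are multiplied by a deterministic factor in
  $[1,2]$.
\end{lemma}

\begin{proof}
  We only use that $f$ is of order $\sqrt n$, that $\|B'e\|\leq C$, and that
  $B'$ is block diagonal with zero rows at the vertices in no heavy pair. This
  covers the last assertion.

  Write $M_s=X+\diag(Ye)+B'+fee^\top$, where $X=\sqrt{1-s}\,H^\circ+\sqrt sW$
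  and $Y=-\theta\sqrt{1-s}\,H^\circ$. Call $\Omega\subset\{1,\dots,n\}$
  \emph{admissible} if its complement is the union of a bounded number of
  blocks. Define $M^\Omega$ by restricting each of $X,Y,B',e$ to $\Omega$ in
  this formula, and let $G^\Omega$ be its resolvent. Put $\omega=\tau/100$,
  $\Gamma=n^{2\omega}$ and $\psi=\Gamma n^{-\tau/2}$. We prove the following
  claim for each $z=x+\ii y$ in the domain.

  \smallskip
  \emph{If $\|G^\Omega(z)\|_{\max}\leq\Gamma$ w.o.p.\ for all admissible
  $\Omega$, then $G^\Omega(z)$ satisfies \eqref{eq:weak} w.o.p.\ for all
  admissible $\Omega$.}
  \smallskip

  The hypothesis is trivial for $y\geq1$. By \eqref{eq:ward}, the conclusion at
  height $y$ implies the hypothesis at all heights in $[yn^{-\omega},y]$. So a
  bounded number of applications gives \eqref{eq:weak} at any given $z$. As $G$
  is $n^2$--Lipschitz on the domain, a union bound on a grid then gives the
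  lemma.

  \emph{Step 1: removing a block.} Fix an admissible $\Omega$ and a block
  $I\subset\Omega$. Put $\wh M=M^{\Omega\setminus I}$ and
  $\wh G=(\wh M-z)^{-1}$, and write $e$ for the restriction of $e$ to
  $\Omega\setminus I$. By \eqref{eq:ward}, the columns of $\wh G$ have norm at
  most $(\Gamma/y)^{1/2}\leq\sqrt n\,\psi$. The vector
  $v=(\wh M-fee^\top-z)e$ satisfies $\|v\|\prec1$ by \eqref{eq:ld}, and
  $f\|e\|^2\,\wh Ge=e-\wh Gv$. This identity gives in turn
  $$
  \|\wh Ge\|_\infty\prec\psi,\qquad
  \|\wh Ge\|\prec\frac1{\sqrt n\,y}\leq\sqrt n\,\psi,\qquad
  e^\top\wh Ge\prec\frac{1+\|\wh Ge\|}{\sqrt n}\prec\psi.
  $$
  For $i\in I$, the $i$th column of $M^\Omega$, restricted to
  $\Omega\setminus I$, is $a_i=x_i+fn^{-1/2}e$, where
  $x_i=(X_{k,i})_{k\in\Omega\setminus I}$. The coordinates of the $x_i$ are
  independent, have variance $1/n$, and are independent of $\wh G$. So
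  \eqref{eq:ld} gives, for $i,j\in I$,
  \begin{equation}\label{eq:quad}
    \|\wh Ga_i\|_\infty\prec\psi,\qquad
    a_i^\top\wh Ga_j-\delta_{i,j}\,n^{-1}\Tr\wh G\prec\psi.
  \end{equation}

  \emph{Step 2: restoring the row sums.} The submatrix of $M^\Omega$ indexed by
  $\Omega\setminus I$ is $\wh M+\diag(d)$, where
  $d_k=n^{-1/2}\sum_{i\in I}Y_{k,i}$. Let $G'$ be its resolvent. By
  \eqref{eq:ld}, $\|d\|\prec n^{-1/2}$, and so $\|d\|_1\prec1$. With
  $R=\diag(|d_k|^{1/2})$ we have
  \begin{gather*}
  \|R\wh GR\|_{\mathrm{HS}}^2\leq\sum_kd_k^2\,\|\wh Ge_k\|^2\prec\psi^2,
  \qquad
  \|R\wh Ga_i\|^2\leq\|d\|_1\|\wh Ga_i\|_\infty^2\prec\psi^2,\\
  \|R\wh Ge_k\|^2\leq\Gamma\,\|d\|\,\|\wh Ge_k\|\prec\Gamma\psi.
  \end{gather*}
  By the first bound and the Neumann series, w.o.p.\
  $|u^\top(G'-\wh G)u'|\leq2\|R\wh Gu\|\,\|R\wh Gu'\|$ for all $u,u'$. Put
  $g=n^{-1}\Tr G^\Omega$. By interlacing, $|g-n^{-1}\Tr G'|\leq C/(ny)$. Thus
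  \eqref{eq:quad} yields
  $$
  \|G'a_i\|_\infty\prec\psi,\qquad
  a_i^\top G'a_j-\delta_{i,j}\,g\prec\Gamma\psi.
  $$

  \emph{Step 3: the self--consistent equation.} The $I\times I$ block of
  $M^\Omega-B'$ has norm $\prec n^{-\delta}$. The Schur complement formula
  therefore gives, for $i\in I$ and $k\in\Omega\setminus I$,
  \begin{equation}\label{eq:schur}
    \big\|(G^\Omega_{I,I})^{-1}-(B'_{I,I}-z-g)\big\|\prec\Gamma\psi,\qquad
    G^\Omega_{i,k}=-\sum_{j\in I}G^\Omega_{i,j}\,(G'a_j)_k.
  \end{equation}
  If $i$ is in no heavy pair, this implies
  $1+(z+g)G^\Omega_{i,i}\prec\Gamma^2\psi$. For the other $O(n^{1-\delta})$
  vertices, the left side is $O(\Gamma^2)$. Averaging over $i\in\Omega$,
  $$
  (g-m)(g-1/m)=1+zg+g^2\prec\Gamma^2\psi=n^{-0.44\tau}.
  $$
  On our domain $\im m\geq c$ and $\im(1/m)\leq-c$, whereas $\im g\geq0$. Hence
  $|g-m|\leq n^{-\tau/4}$ w.o.p. By \eqref{eq:schur}, the imaginary part of
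  $(G^\Omega_{I,I})^{-1}$ is then at most $-c/2$. So
  $\|G^\Omega_{I,I}\|\leq2/c$ and $G^\Omega_{i,k}\prec\psi$. This proves the
  claim.
\end{proof}

\subsection*{Bulk universality}

We need the following case of \cite[Theorem 2.2]{LSY}. Put $t=n^{-1+2\tau}$.
Let $V$ be a deterministic real symmetric matrix with $\|V\|\leq n^C$, and let
$m_V(z)=n^{-1}\Tr(V-z)^{-1}$. Assume that $c\leq\im m_V(z)\leq C$ whenever
$|\re z-E_n|\leq n^{-\tau}$ and $\eta\leq\im z\leq10$. Let $m_t(z)$ be the
unique solution of $m_t=m_V(z+tm_t)$ in the upper half plane, and let
$\varrho_t=\pi^{-1}\im m_t(E_n+\ii0)$. Then the correlation functions of the
points $n\varrho_t(\lambda_k(V+\sqrt tW)-E_n)$ converge vaguely to those of
$\mathrm{Sine}_1$. Since $\mathrm{Sine}_1$ is determined by its correlation
functions, the point processes converge in distribution.

\begin{proof}[Proof of Theorem \ref{th:bulk}]
  For real $\phi\in C_c^\infty(\dR)$ put
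  $F(M)=\exp\big(\ii\Tr\phi(n(M-E_n))\big)$. Let $F_\infty$ be the expectation
  of $\exp(\ii\sum_x\phi(x/\varrho(E)))$, where $x$ runs over
  $\mathrm{Sine}_1$. By Lemma \ref{le:pencil},
  $\zeta_k-E=(1+o(1))(\lambda_k(M_0)-E_n)$ uniformly in $k$. So it suffices to
  show that $\dE F(M_0)\to F_\infty$ for every $\phi$.

  Write $M_t=V+\sqrt tW$. The matrix $V$ is independent of $W$, and Lemma
  \ref{le:weak} with $s=0$ applies to $V/\sqrt{1-t}$. Hence w.o.p.\
  $m_V=m+o(1)$, uniformly for $\re z$ near $E$ and $\eta\leq\im z\leq10$, and
  $V$ satisfies the assumptions above. For $z=E_n+\ii y$ with $0<y\leq t$, the
  map $w\mapsto m_V(z+tw)$ then sends any fixed small closed disc centered at
  $m(E)$ into itself, because $t/\eta\to\infty$. It has a fixed point there,
  which must be $m_t(z)$. Thus $\varrho_t\to\varrho(E)$, and
  $\dE F(M_t)\to F_\infty$.

  It remains to compare $M_t$ with $M_0$, which we do by a variant of the
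  continuity argument of \cite{BY}. Let $\wt\phi$ be a smooth compactly
  supported extension of $\phi$ to $\mathbb{C}$ with
  $|\bar\partial\wt\phi(w)|\leq C|\im w|^4$. By the Helffer--Sj\"ostrand
  formula,
  $$
  \Tr\phi(n(M-E_n))=\frac1\pi\int_{\mathbb{C}}\bar\partial\wt\phi(w)\,
  \frac1n\Tr G(E_n+w/n)\,d^2w,\qquad G(z)=(M-z)^{-1}.
  $$
  Let $\partial_{ab}$ be the derivative in the entry $M_{a,b}=M_{b,a}$. A
  derivative of order $p\in\{1,2,3\}$ of $\Tr G$ is a bounded sum of products
  of one entry of $G^2$ and $p-1$ entries of $G$. So the corresponding
  derivative of $n^{-1}\Tr G(E_n+w/n)$ is at most $C\|G\|_{\max}^p/|\im w|$.
  At $M=M_s$, \eqref{eq:ward} and \eqref{eq:weak} give
  $\|G\|_{\max}\leq Cn^\tau/|\im w|$ w.o.p. Hence the derivatives of $F$ of
  order at most $3$ are $O(n^{3\tau})$ w.o.p., and they are always $O(n^3)$.

  These bounds hold uniformly when one entry $H_{a,b}$ varies in
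  $[-n^{-\delta},n^{-\delta}]$. Indeed, this changes at most four entries of
  $M_s$ by $O(n^{-\delta})$. By the resolvent identity, it at most doubles the
  bound on $\|G\|_{\max}$ at height $\eta$.

  Now use Gaussian integration by parts for $W$, and Taylor's formula in each
  $H_{a,b}$. Since $\dE|H_{a,b}|^3\leq n^{-1-\delta}$, we get for $0<s\leq t$
  $$
  \frac{d}{ds}\dE F(M_s)=\frac1{2n}\sum_{a\leq b}
  \dE\big[(1+\delta_{a,b})\partial_{ab}^2F(M_s)
  -\wt\partial_{ab}^{\,2}F(M_s)\big]+O(n^{1-\delta+3\tau}).
  $$
  Here $\wt\partial_{ab}=0$ if $\{a,b\}$ is heavy. Otherwise
  $\wt\partial_{ab}=\partial_{ab}-\theta n^{-1/2}(\partial_{aa}+\partial_{bb})$
  for $a<b$, and $\wt\partial_{aa}=(1-\theta n^{-1/2})\partial_{aa}$. The
  $O(n)$ terms with $a=b$ or $\{a,b\}$ heavy are $O(n^{3\tau})$, and the others
  are $O(n^{3\tau-1/2})$. Therefore
  $|\dE F(M_t)-\dE F(M_0)|\leq Ctn^{1-\delta+3\tau}=Cn^{-\delta/2}$.
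\end{proof}

\section{Proofs for the edge}\label{se:edge}

This section contains the proofs of Theorems \ref{th:edge}, \ref{th:comp} and
\ref{th:crit}. Except when proving that (c) implies (a), we assume
$\sup_ss^4\,\dP(U_{1,2}>s)<\infty$. We use the truncation of Section
\ref{se:bulk} with an arbitrary $\delta\in(0,10^{-3})$. The tail bound gives
\begin{equation}\label{eq:mom}
  |\sigma_n-\sigma|+|\beta-\sigma|\leq Cn^{-1+4\delta},\qquad
  \dE|H_{i,j}|^3\leq Cn^{-3/2},\qquad \dE H_{i,j}^4\leq Cn^{-2}\log n.
\end{equation}
Fix $R\geq5$. In this section $G(z)=(H-z)^{-1}$, and we put
$$
\eta=n^{-1+60\delta},\qquad \Lambda=n^{-\delta/2},\qquad r=n^{10\delta},\qquad
\dD=\{x+\ii y:|x|\leq R,\ \eta\leq y\leq2\}.
$$
Write $h_k=\lambda_k(H)$ and $N_H(x)=\#\{k:h_k>x\}$.

We use three known results. First, for any real symmetric matrix with
independent entries satisfying \eqref{eq:H}, not necessarily identically
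distributed,
\begin{equation}\label{eq:local}
  \|H\|\leq2+o(1)\ \text{ w.o.p.},\qquad
  \sup_{z\in\dD}\|G(z)-m(z)\|_{\max}\prec n^{-\delta}.
\end{equation}
This is the local law of \cite{EKYY1}, in the form of \cite[Lemma 3.1]{LY}. It
is stated there for $|\re z|\leq5$ and $\im z\leq10$, and it extends to
$|z|\geq4$ by the maximum principle. Second, under \eqref{eq:H} and the moment
bounds in \eqref{eq:mom}, \cite[Theorem 3.6]{LY} gives
\begin{equation}\label{eq:rig}
  \sup_x\Big|N_H(x)-n\int_x^\infty\!\varrho\,\Big|\prec1.
\end{equation}
Third, under the same assumptions, \cite[Theorem 3.7 and Remark 3.4]{LY} give
\begin{equation}\label{eq:tw}
  n^{2/3}(h_1-2,\dots,h_k-2)\to(\chi_1,\dots,\chi_k)
  \quad\text{in distribution},
\end{equation}
and likewise for $-H$.

\subsection*{A parity estimate}

The next lemma gains a factor $n^{-1/2}$ from each index that occurs an odd
number of times. Gains of this kind, for products of resolvent entries,
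underlie the isotropic law of \cite{BEKYY}. We need a version which includes
the row sums $\xi_l=\sum_kH_{l,k}$ and uses only \eqref{eq:H} and the third
moment.

\begin{lemma}[Parity]\label{le:parity}
  Fix integers $a,b\geq0$, and let
  $$
  \Phi=\prod_{t=1}^a\xi_{l_t}\prod_{t=1}^bG_{i_t,j_t}(z_t),
  $$
  where each $z_t$ or its conjugate lies in $\dD$. Let $s$ be the number of
  vertices that occur an odd number of times among the $a+2b$ indices. Let $q$
  be the number of $t$ with $i_t\neq j_t$. Then
  $$
  |\dE\Phi|\leq C_{a,b}\,(\log n)^a\,n^{-s/2}\Lambda^q.
  $$
\end{lemma}

\begin{proof}
  Let $I$ be the set of vertices that occur as indices, and let $S\subset I$
  consist of those that occur an odd number of times.

  \emph{Step 1: symmetry.} For $l\in I$ write
  $\xi_l=\xi'_l+\sum_{j\in I}H_{l,j}$, where
  $\xi'_l=\sum_{k\notin I}H_{l,k}$, and expand the product. We get a bounded
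  number of terms. Fix one of them, $\Psi$. It is obtained from $\Phi$ by
  replacing each factor $\xi_l$ either by $\xi_l'$ or by some $H_{l,j}$ with
  $j\in I$. In the second case we call $H_{l,j}$ a \emph{bare factor} with
  \emph{target} $j$. Let $S_0$ be the set of vertices of $S$ that are not
  targets.

  For $i\in I$, change the sign of all the entries $H_{i,k}=H_{k,i}$ with
  $k\neq i$. This conjugates $H$ by a diagonal sign matrix. So it multiplies
  $H_{j,k}$ and $G_{j,k}$ by $(-1)^{\delta_{i,j}+\delta_{i,k}}$, and it
  multiplies $\xi'_l$ by $(-1)^{\delta_{i,l}}$. If $i\in S_0$, it therefore
  turns $\Psi$ into $-\Psi$.

  \emph{Step 2: expansion of the law.} Let $\mu$ be the law of $H_{1,2}$ and
  $\check\mu$ the law of $-H_{1,2}$. Put $\mu_\pm=(\mu\pm\check\mu)/2$, so that
  $\mu=\mu_++\mu_-$. The measure $\mu_+$ is a symmetric probability measure
  satisfying \eqref{eq:H}. The signed measure $\mu_-$ annihilates $1,x,x^2$,
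  and $\int|x|^3\,d|\mu_-|\leq Cn^{-3/2}$.

  Consider product measures in which each pair carries $\mu$, $\mu_+$ or
  $\mu_-$, and let $\Gamma$ be the set of pairs carrying $\mu_-$. We start with
  $\mu$ on every pair and apply the following rule. Suppose that some vertex of
  $S_0$ belongs to no pair of $\Gamma$, and let $i$ be the smallest one. On the
  $p$ pairs $\{i,k\}$, $k\neq i$, that still carry $\mu$, use the identity
  $$
  \mu^{\otimes p}=\mu_+^{\otimes p}
  +\sum_{j=1}^p\mu_+^{\otimes(j-1)}\otimes\mu_-\otimes\mu^{\otimes(p-j)}.
  $$
  In the first term, all pairs $\{i,k\}$ with $k\neq i$ carry $\mu_+$, so the
  integral of $\Psi$ vanishes by Step 1. Each other term adds one pair
  $\{i,k\}$ to $\Gamma$. Call this pair \emph{fresh} if $k\notin I$ and $k$
  belongs to no earlier pair of $\Gamma$. There are at most $n$ fresh choices
  and $O(1)$ other choices. We apply the rule again to each of these terms.

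  After at most $|S_0|$ rounds, $\dE\Psi$ is a sum of integrals in each of
  which $\Gamma$ covers $S_0$. There are $O(n^u)$ integrals with $u$ fresh
  pairs. By construction, the fresh pairs are disjoint, and each has exactly
  one vertex in $I$.

  \emph{Step 3: bound on one integral.} Suppose that $\Gamma$ has $u$ fresh
  pairs and $d$ other pairs. Apply Taylor's formula with integral remainder in
  each variable of $\Gamma$. The integral is then bounded in absolute value by
  \begin{equation}\label{eq:taylor}
    Cn^{-3(u+d)/2}\;\dE'\sup\Big|\prod_{\alpha\in\Gamma}
    \partial_\alpha^3\,\Psi\Big|.
  \end{equation}
  The supremum is over the values in $[-n^{-\delta},n^{-\delta}]$ of the
  entries in $\Gamma$. Under $\dE'$, the other entries are independent with law
  $\mu$ or $\mu_+$.

  Apply \eqref{eq:local} to this matrix, with the entries in $\Gamma$ sampled
  from $\mu$. By the resolvent identity, changing these boundedly many entries
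  changes the entries of $G$ by $O(n^{-\delta})$. With Bernstein's inequality
  for the $\xi'_l$, we find that w.o.p., for all values of the entries in
  $\Gamma$,
  $$
  |G_{j,j}|\leq2,\qquad |G_{j,k}|\leq\Lambda\quad(j\neq k),\qquad
  |\xi'_l|\leq2\log n.
  $$
  Outside this event the supremum is at most $n^C$, so the complement
  contributes a negligible amount.

  Distribute the derivatives among the factors of $\Psi$. On the good event,
  each $\xi'_l$ and its derivatives are $O(\log n)$. The resolvent factors, the
  bare factors, and their derivatives are $O(1)$. Consider a factor $G_{i,j}$,
  $i\neq j$, that is differentiated along fresh pairs only, or not at all. The
  result is a bounded signed sum of products
  $G_{i,k_1}G_{k_1',k_2}\cdots G_{k_p',j}$ in which the $\{k_t,k_t'\}$ are
  fresh. No path of fresh pairs joins two distinct vertices of $I$. So each
  product contains an off--diagonal entry and is $O(\Lambda)$. At most $3d$
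  factors are differentiated along a pair that is not fresh. The supremum in
  \eqref{eq:taylor} is therefore at most
  $$
  C(\log n)^a\,\Lambda^{q-3d}\,|\Pi|,
  $$
  where $\Pi$ is the product of the bare factors on pairs outside $\Gamma$.

  Let $v$ be the number of vertices of $S$ not covered by $\Gamma$. Such a
  vertex is not in $S_0$, so it is the target of a factor of $\Pi$. Choose one
  such factor for each of these vertices. The chosen factors are distinct, and
  at most two of them lie on any one pair. The other factors are at most $1$ in
  absolute value. Since the entries are independent with second moment $1/n$,
  we get $\dE'|\Pi|\leq n^{-v/2}$.

  Finally, $s\leq u+2d+v$. The total contribution of the integrals with given
  $u,d,v$ is thus at most $C(\log n)^a$ times
  $$
  n^u\,n^{-3(u+d)/2}\,n^{-v/2}\Lambda^{q-3d}
  =n^{-(u+2d+v)/2}\,(n^{-1/2}\Lambda^{-3})^d\,\Lambda^q
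  \leq n^{-s/2}\Lambda^q.
  $$
  This proves the lemma.
\end{proof}

\subsection*{Control of the row sums}

For $|x|\leq R$ put $S_x=((H-x)^2+\eta^2)^{1/2}$ and
$y_t=(\eta^2+t^2)^{1/2}$. Following \cite{CES}, we compare $S_x^{-1}$ with an
integral of resolvents:
\begin{equation}\label{eq:Y}
  Y_x:=\int_0^1\im G(x+\ii y_t)\,\frac{dt}{y_t}
  =\int_0^1(S_x^2+t^2)^{-1}\,dt=S_x^{-1}\arctan(S_x^{-1}).
\end{equation}
When $\|H\|\leq3$ this gives $S_x^{-1}\leq CY_x$. Note also that
$\int_0^1dt/y_t\leq C\log n$.

\begin{lemma}[Relative bound]\label{le:rel}
  W.o.p., for all $|x|\leq R$, in the sense of quadratic forms,
  $$
  -C\Lambda^{1/3}S_x\leq\Delta(H)\leq C\Lambda^{1/3}S_x.
  $$
\end{lemma}

\begin{proof}
  Write $\Delta=\Delta(H)=n^{-1/2}\diag(\xi)$ and fix an even integer $p$. Let
  each $z_t$ or its conjugate lie in $\dD$. With $i_{p+1}=i_1$,
  $$
  \dE\Tr\prod_{t=1}^p\big(\Delta G(z_t)\big)
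  =n^{-p/2}\sum_{i_1,\dots,i_p}\dE\prod_{t=1}^p\xi_{i_t}G_{i_t,i_{t+1}}(z_t).
  $$
  Consider the sequences $(i_1,\dots,i_p)$ with $v$ distinct values, of which
  $s$ have odd multiplicity. There are $O(n^v)$ of them, and
  $u:=p+s-2v\geq0$. Each $i_t$ appears three times as an index in the product,
  so $s$ is the number defined in Lemma \ref{le:parity}. Moreover
  $q\geq v-1\geq(p-u)/2-1$. These sequences therefore contribute at most
  $$
  C(\log n)^p\,n^{v-p/2-s/2}\Lambda^{v-1}
  \leq C(\log n)^p\,(n\Lambda)^{-u/2}\Lambda^{p/2-1}
  \leq C(\log n)^p\Lambda^{p/2-1}.
  $$
  Since $2\ii\im G(z)=G(z)-G(\bar z)$, we deduce from \eqref{eq:Y} that
  $$
  \dE\|Y_x^{1/2}\Delta Y_x^{1/2}\|^p\leq\dE\Tr(\Delta Y_x)^p
  \leq C_p(\log n)^{2p}\Lambda^{p/2-1}.
  $$
  As $p$ is arbitrary, $\|Y_x^{1/2}\Delta Y_x^{1/2}\|\leq\Lambda^{1/3}$ w.o.p.
  Then $\pm\Delta\leq\Lambda^{1/3}Y_x^{-1}\leq C\Lambda^{1/3}S_x$. To cover all
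  $x$, take a union bound on a grid of mesh $\eta$, and use that
  $S_{x'}\leq2S_x$ when $|x-x'|\leq\eta$.
\end{proof}

\subsection*{Control of the mean and of the heavy weights}

For a subspace $\cV$ of $\dR^n$, we write $X_\cV$ for the compression of a
matrix $X$ to $\cV$.

\begin{lemma}[Compressed resolvent]\label{le:comp}
  Let $J$ be a deterministic set of at most $r$ vertices, and let $\cV$ be the
  span of $e$ and the $e_j$, $j\in J$. W.o.p., for all $z\in\dD$ and
  $|x|\leq R$,
  $$
  \|G(z)_\cV-m(z)\|\leq\Lambda^{1/2},\qquad \|(S_x^{-1})_\cV\|\leq C\log n.
  $$
\end{lemma}

\begin{proof}
  The second bound follows from the first and \eqref{eq:Y}. By a grid argument
  it suffices to prove the first for a given $z$.

  Let $v,w$ be deterministic real unit vectors and
  $Z=\sum_{i\neq j}v_iw_jG_{i,j}$. Expand $\dE|Z|^{2p}$, group the terms
  according to the coincidences among the $4p$ indices, and apply Lemma
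  \ref{le:parity} with $a=0$ and $q=2p$. The sum over a vertex that occurs once
  costs at most $n^{-1/2}\sum_i(|v_i|+|w_i|)\leq2$. The sum over a vertex that
  occurs $k\geq2$ times costs at most $\sum_i(|v_i|+|w_i|)^k\leq2^k$. Hence
  $\dE|Z|^{2p}\leq C_p\Lambda^{2p}$. Together with \eqref{eq:local}, this gives
  $v^\top(G-m)w\prec\Lambda$.

  Put $e_0=e$ and $X_{a,b}=e_a^\top(G-m)e_b$ for $0\leq a,b\leq n$. We have
  just shown that $\|X\|_{\max}\prec\Lambda$. By \eqref{eq:ward}, w.o.p.\
  $\sum_{j=1}^n|X_{a,j}|^2\leq C/\eta$ for all $a$. Say that
  $j\notin\{0,a\}$ is \emph{bad for $a$} if $|X_{a,j}|>r^{-2}$. Then at most
  $Cr^4/\eta$ vertices are bad for each $a$.

  The law of $H$ and the vector $e$ are invariant under permutations of the
  vertices. So we may take $J$ to be uniform among the sets of its size, and
  independent of $H$. Let $k=\lceil\log n\rceil$. Given $H$ as above, the
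  probability that $J$ contains $k$ vertices that are bad for the same
  $a\in J\cup\{0\}$ is at most
  $$
  (r+1)\Big(\frac{Cr^4}{\eta}\cdot\frac rn\Big)^k=(r+1)(Cn^{-10\delta})^k.
  $$
  Thus w.o.p.\ each row of the symmetric matrix
  $(X_{a,b})_{a,b\in J\cup\{0\}}$ has $\ell^1$ norm at most
  $(k+2)\|X\|_{\max}+1/r\prec\Lambda$. The same bound holds for its operator
  norm. The Gram matrix of $(e_a)_{a\in J\cup\{0\}}$ is within $\sqrt{r/n}$ of
  the identity in norm, so $\|G_\cV-m\|\prec\Lambda$.
\end{proof}

We now compare counting functions. The sticking of eigenvalues under
perturbations of fixed rank was studied in \cite{KY}. Here the rank of the
heavy part grows with $n$, and the row sums add a perturbation of full rank.
Define the continuous function $w$ by $w(x)=1$ for $x\leq2$ and $w(t+1/t)=t$
for $t\geq1$.

\begin{proposition}[Counting eigenvalues]\label{pr:count}
  Let $\nu_1\geq\cdots\geq\nu_n$ be the eigenvalues of either $D^{-1}A$ or $A$,
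  and let $N(x)=\#\{k:\nu_k>x\}$. Put $N^\pm(x)=N_H(x\mp2\eta)$. For every
  $\varepsilon\in(0,1/2)$ there is $\kappa\in(0,1)$ such that w.h.p.\ the
  following hold.
  \begin{enumerate}
  \item[(i)] For all $|x|\leq R$, we have
    $N^-(x)-2r\leq N(x)\leq N^+(x)+2r$.
  \item[(ii)] For all $x\in[2-\kappa,R]$,
    $$
    N^-(x)+L_n(w(x)+\varepsilon)\leq N(x)-1\leq N^+(x)+L_n(w(x)-\varepsilon).
    $$
  \item[(iii)] If $L_n(1/4)=0$, then $N^-(x)\leq N(x)\leq N^+(x)$ for all
    $|x+2|\leq\kappa$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  A pair is heavy with probability $O(n^{-2+8\delta})$. So w.h.p.\ no loop is
  heavy, the heavy pairs are disjoint, their union $J$ has at most $r$
  vertices, and their weights are at most $\sqrt n\log n$. Since $H$ is
  independent of $\cF$, Lemma \ref{le:comp} applies to this $J$. We assume
  these properties and the conclusions of Lemmas \ref{le:rel} and
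  \ref{le:comp}. The rest of the proof is deterministic and uniform in $x$.

  Put $\wh B=B+H^\circ-H$, which is supported on the heavy pairs. Let
  $\theta=\beta x$ in the case of $D^{-1}A$, and $\theta=0$ in the case of $A$.
  By \eqref{eq:AD} and Lemma \ref{le:pencil},
  $$
  N(x)=n_+\big(H-x-\theta\Delta(H)+P\big),\qquad
  P=fee^\top+\wh B-\theta\Delta(\wh B).
  $$
  The range of $P$ lies in $\cV$. We have $\|\wh B\|\leq C\log n$ and
  $\|\Delta(\wh B)\|=o(1)$. There is an isometry from $\dR^J$ onto
  $\cV\cap e^\perp$ within $O(\sqrt{r/n})$ of the inclusion of $\dR^J$ in
  $\dR^n$. In the corresponding orthonormal basis of $\cV$, completed by $e$,
  we get $P_\cV=f\oplus\wh B_{J,J}+o(1)$ in norm. Hence, up to a uniform error
  $o(1)$, the eigenvalues of $P_\cV$ are
  \begin{equation}\label{eq:specP}
    f\quad\text{and}\quad\pm\frac{U_{i,j}}{\sigma\sqrt n},
    \quad\{i,j\}\text{ heavy}.
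  \end{equation}

  Put $\gamma=\Lambda^{1/4}$ and $Z_\pm=\phi_\pm(H-x)$, where
  $$
  \phi_\pm(u)=
  \begin{cases}
    u\pm\gamma\sqrt{u^2+\eta^2}&\text{if }|u|>\eta,\\
    \pm2\eta&\text{if }|u|\leq\eta.
  \end{cases}
  $$
  Lemma \ref{le:rel} gives $Z_-\leq H-x-\theta\Delta(H)\leq Z_+$. For
  $|u|>\eta$, the number $\phi_\pm(u)$ has the sign of $u$. Thus
  \begin{equation}\label{eq:sand}
    \begin{gathered}
    n_+(Z_-+P)\leq N(x)\leq n_+(Z_++P),\\
    n_+(Z_-)\geq N^-(x),\qquad n_+(Z_+)\leq N^+(x).
    \end{gathered}
  \end{equation}
  Since $P$ has rank at most $r+1$, this proves (i).

  The matrices $Z_\pm$ are invertible. Considering $|u|\leq\eta$ and
  $|u|>\eta$ separately, we have
  $$
  \Big|\frac1{\phi_\pm(u)}-\frac{u}{u^2+\eta^2}\Big|
  \leq\frac{2\eta}{u^2+\eta^2}+\frac{C\gamma}{\sqrt{u^2+\eta^2}}.
  $$
  With $z=x+\ii\eta$, this says that $Z_\pm^{-1}-\re G(z)$ and its negative are
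  at most $2\im G(z)+C\gamma S_x^{-1}$. By Lemma \ref{le:comp}, the
  compressions $Q_\pm=(Z_\pm^{-1})_\cV$ satisfy
  $$
  \|Q_\pm-\re m(z)\|\leq2\im m(z)+o(1).
  $$
  Now $m(-2)=1$, and $m(x)=-1/w(x)$ for $x\geq2$. By continuity of $m$, we can
  choose $\kappa$ so that, for large $n$, the $Q_\pm$ are invertible and
  \begin{equation}\label{eq:Q}
    \begin{aligned}
    \|Q_\pm^{-1}+w(x)\|&\leq\varepsilon/2&&\text{for }2-\kappa\leq x\leq R,\\
    \|Q_\pm^{-1}-1\|&\leq1/2&&\text{for }|x+2|\leq\kappa.
    \end{aligned}
  \end{equation}
  As $Z_\pm$ and $Q_\pm$ are invertible, so is the block of $Z_\pm$ on
  $\cV^\perp$, and its Schur complement is $Q_\pm^{-1}$. Adding $P$ leaves this
  block unchanged and adds $P_\cV$ to the Schur complement. By additivity of
  inertia,
  $$
  n_+(Z_\pm+P)-n_+(Z_\pm)=n_+(Q_\pm^{-1}+P_\cV)-n_+(Q_\pm^{-1}).
  $$
  In case (ii), $Q_\pm^{-1}$ is negative definite. By \eqref{eq:specP} and
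  \eqref{eq:Q}, the right side then lies between $1+L_n(w(x)+\varepsilon)$ and
  $1+L_n(w(x)-\varepsilon)$. In case (iii), both $Q_\pm^{-1}$ and
  $Q_\pm^{-1}+P_\cV$ are positive definite, so the right side is zero. We
  conclude by \eqref{eq:sand}.
\end{proof}

\subsection*{Edge behavior}

\begin{proof}[Proof of Theorem \ref{th:comp}]
  Choose $\delta$ with $60\delta<\varepsilon$, and apply Proposition
  \ref{pr:count} with $1/4$ in place of its parameter $\varepsilon$. By (i),
  \eqref{eq:rig} and the monotonicity of $N$, w.h.p.
  \begin{equation}\label{eq:N}
    N(x)=n\int_x^\infty\!\varrho+O(n\eta)\quad\text{for all }x\in\dR.
  \end{equation}
  With \eqref{eq:mom} and Lemma \ref{le:pencil}, this gives the second
  assertion.

  Under (a), w.h.p.\ $L_n(1/4)=0$ and $\|H\|\leq2+\kappa/2$. Let $k\geq2$. We
  use (ii) at the points $h_{k-1}+2\eta$ and $h_{k-1}-3\eta$, and (iii) at the
  points $h_k+2\eta$ and $h_k-3\eta$. This gives
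  \begin{equation}\label{eq:stick}
    \begin{aligned}
    |\nu_k-h_{k-1}|&\leq3\eta&&\text{if }h_{k-1}\geq2-\kappa/2,\\
    |\nu_k-h_k|&\leq3\eta&&\text{if }h_k\leq-2+\kappa/2.
    \end{aligned}
  \end{equation}
  For the other $k\geq2$ we have $|h_k|\leq2-\kappa/2$. Then $\varrho$ is
  bounded below near $h_k$, and \eqref{eq:rig} and \eqref{eq:N} give
  $|\nu_k-h_k|\leq C\eta$. All this holds for both $D^{-1}A$ and $A$, with the
  same $H$. So for every $k\geq2$ the numbers $\lambda_k(D^{-1}A)$ and
  $\lambda_k(A)$ lie in $[-3,3]$ and differ by at most $C\eta$. Finally,
  $\sqrt nK=\beta D^{-1}A$ and $U/\sqrt n=\sigma_nA$, and
  $|\beta-\sigma_n|\leq\eta$ by \eqref{eq:mom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:edge}]
  Assume (a) and fix $j\geq1$. By \eqref{eq:stick} and \eqref{eq:mom}, w.h.p.\
  $\zeta_{j+1}=h_j+O(\eta)$ and $\zeta_{n-j+1}=h_{n-j+1}+O(\eta)$. Since
  $\eta=o(n^{-2/3})$, the convergence of both vectors follows from
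  \eqref{eq:tw}. In particular (a) implies (b), and clearly (b) implies (c).

  To show that (c) implies (a), we use only the finite variance. For $i\neq j$
  put $\pi_{i,j}=(\rho_i+\rho_j)/\sum_k\rho_k$. In the variational formula for
  $\lambda_2(K)$ in $L^2(\rho)$, take the test function
  $\mathbf{1}_{\{i,j\}}-\pi_{i,j}$. This gives
  $$
  \lambda_2(K)\geq\frac1{1-\pi_{i,j}}
  \Big(\frac{2U_{i,j}}{\rho_i+\rho_j}-\pi_{i,j}\Big).
  $$
  By \eqref{eq:lln}, almost surely,
  \begin{equation}\label{eq:lower}
    \zeta_2\geq(1-o(1))\max_{i<j\leq n}\frac{U_{i,j}}{\sigma\sqrt n}-o(1).
  \end{equation}
  If (a) fails, there are $c>0$ and $s_l\to\infty$ with
  $\dP(U_{1,2}>s_l)\geq cs_l^{-4}$. Along the sequence
  $n=\lfloor s_l^2/(16\sigma^2)\rfloor$, the quantity
  $\binom n2\dP(U_{1,2}>4\sigma\sqrt n)$ is bounded away from zero. So is
  $\dP(L_n(4)\geq1)$, and by \eqref{eq:lower} so is $\dP(\zeta_2>3)$ for large
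  $l$. Hence (c) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}]
  The variable $L_n(t)$ is binomial, and its mean tends to $c/(2\sigma^4t^4)$.
  This limit is continuous in $t$, so for every $t>0$
  \begin{equation}\label{eq:cont}
    \lim_{\varepsilon\to0}\limsup_{n\to\infty}
    \dP\big(L_n(t-2\varepsilon)\neq L_n(t+2\varepsilon)\big)=0.
  \end{equation}
  Let $t>1$, and take $R>t+1/t$. Apply Proposition \ref{pr:count}(ii) to
  $D^{-1}A$ at $x=(\sigma/\beta)(t+1/t)$. We have $w(x)\to t$, and
  $N^\pm(x)=0$ w.h.p. By \eqref{eq:cont}, $N(x)=1+L_n(t)$ w.h.p. This is the
  first assertion.

  Next, suppose that $L_n(1-2\varepsilon)=L_n(1+2\varepsilon)$. For $x$ in a
  fixed neighborhood of $2$, (ii) then reads
  $N^-(x)\leq N(x)-1-L_n(1)\leq N^+(x)$. Arguing as for \eqref{eq:stick} and
  using \eqref{eq:cont}, we obtain, for each fixed $j\geq1$, w.h.p.
  $$
  \zeta_{L_n(1)+1+j}=h_j+O(\eta).
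  $$
  The variable $L_n(1)$ is $\cF$--measurable, hence independent of $H$. The
  second assertion now follows from \eqref{eq:tw}.

  For the last assertion, the event $\{L_n(1)=0\}$ contributes the stated
  limit. On the event $\{L_n(t)\geq1\}$ with $t>1$, we have $\zeta_2>t+1/t>2$
  w.h.p. Letting $t\downarrow1$ and using \eqref{eq:cont}, we see that the
  contribution of $\{L_n(1)\geq1\}$ tends to zero.
\end{proof}

\end{document}
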